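\documentclass[a4paper,10pt]{article}
\usepackage[a4paper, total={15cm, 23.7cm}]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title{On a variational problem involving capacity, torsional rigidity and measure: a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short proof, based on one test function, of a theorem of van den Berg and Malchiodi: the product of torsional rigidity and Newtonian capacity has a maximiser among the convex sets of given measure in $\R^d$, $d\ge4$, which nearly fill an ellipsoid. The hypotheses are unchanged, and the bound on the ratio of diameter and inradius is improved.
\end{abstract}

\section{Introduction}\label{sec1}

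Among bodies of given measure the ball has the largest torsional rigidity and the smallest Newtonian capacity. Both facts belong to the theory set out by P\'olya and Szeg\H{o} in \cite{PSZ}, and together they leave undecided which shape makes the product of the two quantities largest.

Let $\Om\subset\R^d$ be non-empty, open and bounded, with measure $|\Om|$, diameter $\diam(\Om)$ and inradius $r(\Om)$. Its torsional rigidity is $T(\Om)=\int_\Om u$, where $u\in H_0^1(\Om)$ solves $-\Delta u=1$. For $d\ge3$ the Newtonian capacity of a compact set $K$ is
\begin{equation}\label{e1}
\cp(K)=\inf\Big\{\int_{\R^d}|\nabla\varphi|^2:\ \varphi\in H^1(\R^d),\ \varphi\ge1\textup{ a.e.\ in a neighbourhood of }K\Big\}.
\end{equation}
The scale-free form of the product is
\begin{equation*}
G(\Om)=\frac{T(\Om)\cp(\overline\Om)}{|\Om|^2}.
\end{equation*}
Van den Berg and Buttazzo \cite{BBu} proved that $G$ is bounded on convex sets, and that it has a convex maximiser if $d=3$. For $d\ge4$ the existence of a convex maximiser is listed as open in \cite{B}. Variants with a perimeter term, or with $p$-capacity, are treated in \cite{BM,B,BG}, and the planar problem with logarithmic capacity in \cite{BM,Z}.

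For $d\ge4$ van den Berg and Malchiodi \cite{BM} obtained a maximiser in a smaller class. Write $B_t$ for the open ball with centre $0$ and radius $t$, and $\omega_d=|B_1|$. For $\varepsilon>0$ let $\mathfrak E_d(\varepsilon)$ consist of the open convex sets of measure $\omega_d$ which lie in some ellipsoid of measure at most $(1+\varepsilon)\omega_d$. Put
\begin{equation}\label{e2}
\gamma=\frac{d(d-3)}{(d-1)(d-2)}=1-\frac{2}{(d-1)(d-2)}\ge\frac23,\qquad \delta=1-\gamma(1+\varepsilon)^2.
\end{equation}
Their main existence result \cite[Theorem 3]{BM} says that if $\varepsilon<\gamma^{-1/2}-1$, that is if $\delta>0$, then $G$ has a maximiser $\Om^\varepsilon$ in $\mathfrak E_d(\varepsilon)$ with
\begin{equation}\label{e3}
\frac{\diam(\Om^\varepsilon)}{r(\Om^\varepsilon)}\le 2^d\bigg(\frac{d(d-1)^d(d-2)}{d-3}\bigg)^{1/2}\delta^{1-d}.
\end{equation}
The proof in \cite{BM}, which is the only one known to us, starts from the elliptic integral for the capacity of an ellipsoid. It then uses two estimates of that integral, John's ellipsoid theorem, a dichotomy for the eccentricities along a maximising sequence, continuity theorems for capacity and torsion, and perimeter inequalities for convex sets.

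\medskip

In Section \ref{sec2} we prove this result without any of those ingredients, and with $16d/\delta$ in place of the right-hand side of \eqref{e3} (Theorem \ref{the2}). There are two observations. First, a test function which is harmonic on each slice perpendicular to the longest axis shows directly that an elongated ellipsoid loses a factor close to $\gamma$ against the ball (Theorem \ref{the1}). Second, a convex set which fills more than three quarters of an ellipsoid $E$ centred at $0$ contains $(2d)^{-1}E$. This inclusion gives both the inradius bound and the passage to the limit. In Section \ref{sec3} the second observation is used to recover the planar counterpart \cite[Theorem 5]{BM}.

The plan of comparing $\Om$ with its enclosing ellipsoid, and then applying the direct method, is that of \cite{BM}. Bounding a capacity by a test function with prescribed level surfaces is a classical method, see \cite[Sections 1.29--1.30]{PSZ}. It is used in \cite{CFG,B,BG} with parallel surfaces, whereas our level surfaces are ellipsoids sharing their longest axis. The reflection and dilation arguments in the proof of Theorem \ref{the2} are standard devices of convex geometry.

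\medskip

We end this section with the facts that will be needed. Both $T$ and $\cp$ are invariant under rigid motions and increasing under inclusion, and
\begin{equation}\label{e4}
T(t\Om)=t^{d+2}T(\Om),\qquad \cp(tK)=t^{d-2}\cp(K),\qquad t>0.
\end{equation}
For $a_1\ge\dots\ge a_d>0$ let
\begin{equation*}
E(a)=\Big\{x\in\R^d:\sum_{i=1}^d\frac{x_i^2}{a_i^2}<1\Big\},\qquad S=\sum_{i=1}^d a_i^{-2},\qquad \eta=\frac{a_d}{a_1}.
\end{equation*}
On $E(a)$ we have $u=(2S)^{-1}\big(1-\sum_i x_i^2/a_i^2\big)$, and $\cp(\overline{B_1})=d(d-2)\omega_d$. Hence
\begin{equation}\label{e5}
T(E(a))=\frac{|E(a)|}{(d+2)S},\qquad G(B_1)=\frac{d-2}{d+2}.
\end{equation}
We also use Blaschke's selection theorem \cite[Section 1.8]{S}: a sequence of non-empty compact convex subsets of a fixed ball has a subsequence converging in the Hausdorff metric to a compact convex set.

\section{Measure constraint}\label{sec2}

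\begin{theorem}\label{the1}
If $d\ge4$, then every ellipsoid $E(a)$ satisfies
\begin{equation}\label{e6}
(1-\eta)\,G(E(a))\le(\gamma+2\eta)\,G(B_1).
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $\eta<1$. Let $k=d-3\ge1$ and $R=\eta^{-1/k}$. Let $f=1$ on $[0,1]$, $f=0$ on $[R,\infty)$, and
\begin{equation*}
f(t)=\frac{t^{-k}-\eta}{1-\eta},\qquad 1\le t\le R.
\end{equation*}
For $(s,z)\in\R\times\R^{d-1}$ define
\begin{equation*}
\psi(s,z)=f\big(|z|/\rho(s)\big),\qquad \rho(s)=(1-s^2)^{1/2},\qquad |s|<1,
\end{equation*}
and $\psi(s,z)=0$ for $|s|\ge1$. Then $\psi=1$ on $B_1$.

Let $\sigma$ be the area of the unit sphere in $\R^{d-1}$. Slicing the unit sphere in $\R^d$ gives the first identity below, and an integration by parts with $\rho\rho'=-s$ gives the second:
\begin{equation*}
\sigma\int_{-1}^1\rho^k\,ds=d\omega_d,\qquad k\int_{-1}^1\rho^k\rho'^2\,ds=-\int_{-1}^1s(\rho^k)'\,ds=\int_{-1}^1\rho^k\,ds.
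\end{equation*}
With $t=|z|/\rho$ we have $|\nabla_z\psi|=|f'(t)|/\rho$ and $|\partial_s\psi|=t|f'(t)\rho'|/\rho$, while $dz=\sigma\rho^{d-1}t^{d-2}dt$ for radial integrands. Therefore
\begin{align}
\int_{\R^d}|\nabla_z\psi|^2&=\sigma\int_{-1}^1\rho^k\,ds\cdot\frac{k^2}{(1-\eta)^2}\int_1^Rt^{-k-1}\,dt=\frac{k\,d\omega_d}{1-\eta},\label{e7}\\
\int_{\R^d}(\partial_s\psi)^2&=\sigma\int_{-1}^1\rho^k\rho'^2\,ds\cdot\frac{k^2}{(1-\eta)^2}\int_1^Rt^{1-k}\,dt\le\frac{d\omega_d}{\eta(1-\eta)},\label{e8}
\end{align}
where in \eqref{e8} we used $t^{1-k}\le t^{k-1}$ for $t\ge1$. By symmetry, each of the $d-1$ coordinates of $z$ contributes equally to \eqref{e7}.

The function $\psi$ is bounded, has compact support, and is locally Lipschitz away from the two points $(\pm1,0)$. So it is absolutely continuous on almost every line parallel to a coordinate axis, and $\psi\in H^1(\R^d)$ by \eqref{e7} and \eqref{e8}. The function $\varphi(x)=\psi(x_1/a_1,\dots,x_d/a_d)$ equals $1$ on $E(a)$, and is thus admissible in \eqref{e1} for $K=\theta\overline{E(a)}$, $0<\theta<1$. Letting $\theta\uparrow1$ and using \eqref{e4}, we find
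\begin{equation*}
\cp(\overline{E(a)})\le\frac{|E(a)|}{\omega_d}\sum_{i=1}^da_i^{-2}\int_{\R^d}(\partial_i\psi)^2\le\frac{d\,|E(a)|}{1-\eta}\bigg(\frac{a_1^{-2}}{\eta}+\frac{d-3}{d-1}\,S\bigg).
\end{equation*}
Since $a_1^{-2}/\eta=\eta a_d^{-2}\le\eta S$, it follows from \eqref{e5} that
\begin{equation*}
(1-\eta)\,G(E(a))\le\frac{d}{d+2}\bigg(\eta+\frac{d-3}{d-1}\bigg)=\bigg(\frac{d}{d-2}\,\eta+\gamma\bigg)G(B_1).
\end{equation*}
This gives \eqref{e6}, because $d/(d-2)\le2$.
\end{proof}

We now come to the existence theorem.

\begin{theorem}\label{the2}
If $d\ge4$ and $0<\varepsilon<\gamma^{-1/2}-1$, then $G$ attains its supremum over $\mathfrak E_d(\varepsilon)$. Every maximiser $\Om^\varepsilon$ satisfies
\begin{equation}\label{e9}
\frac{\diam(\Om^\varepsilon)}{r(\Om^\varepsilon)}\le\frac{16d}{\delta}.
\end{equation}
\end{theorem}

\begin{proof}
Since $B_1\in\mathfrak E_d(\varepsilon)$, only sets $\Om\in\mathfrak E_d(\varepsilon)$ with $G(\Om)\ge G(B_1)$ need be considered. After a rigid motion such a set lies in an ellipsoid $E=E(a)$ with $|E|\le(1+\varepsilon)|\Om|$. By \eqref{e2} we have $(1+\varepsilon)^2<3/2$, and in particular $|\Om|>\frac34|E|$.

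\smallskip

(i) \emph{$E$ is not elongated.} Monotonicity gives $G(B_1)\le G(\Om)\le(1+\varepsilon)^2G(E)$. So by Theorem \ref{the1},
\begin{equation*}
1-\eta\le(1+\varepsilon)^2(\gamma+2\eta)\le1-\delta+3\eta,
\end{equation*}
that is
\begin{equation}\label{e10}
\eta\ge\delta/4.
\end{equation}

(ii) \emph{$\Om$ contains $(2d)^{-1}E$.} Suppose that $x\in(2d)^{-1}E$ and $x\notin\Om$. The ellipsoid $x+(1-\frac1{2d})E$ lies in $E$ and is symmetric about $x$. As $\Om$ is convex, it contains no two points with midpoint $x$, so it misses at least half of that ellipsoid. By Bernoulli's inequality,
\begin{equation*}
|E\setminus\Om|\ge\frac12\Big(1-\frac1{2d}\Big)^d|E|\ge\frac14|E|,
\end{equation*}
which contradicts $|\Om|>\frac34|E|$. Hence $r(\Om)\ge a_d/(2d)$. Since $\diam(\Om)\le2a_1$, we obtain
\begin{equation}\label{e11}
\frac{\diam(\Om)}{r(\Om)}\le\frac{4d}{\eta}.
\end{equation}
Together with \eqref{e10} this proves \eqref{e9} for any maximiser.

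\smallskip

(iii) \emph{A maximiser exists.} Take a maximising sequence of sets $\Om_n\subset E(a^{(n)})$ as above. The product of the semi-axes of $E(a^{(n)})$ lies in $[1,1+\varepsilon]$, so by \eqref{e10} all of them lie in $[\delta/4,8/\delta]$. By (ii), $B_\lambda\subset\Om_n\subset B_{8/\delta}$ with $\lambda=\delta/(8d)$. Along a subsequence, $a^{(n)}\to a$, and the Hausdorff distance $h_n$ between $\overline{\Om_n}$ and some compact convex set $K\supset B_\lambda$ tends to $0$. Let $\Om^\varepsilon$ be the interior of $K$. Then $\Om^\varepsilon\subset E(a)$ and $|E(a)|\le(1+\varepsilon)\omega_d$.

Put $t_n=1+h_n/\lambda$. By convexity, $\overline{\Om_n}\subset K+\overline{B_{h_n}}\subset K+(h_n/\lambda)K=t_nK$, and in the same way $K\subset t_n\overline{\Om_n}$. Thus
\begin{equation*}
t_n^{-1}\Om^\varepsilon\subset\Om_n\subset t_n\Om^\varepsilon,\qquad t_n\to1.
\end{equation*}
It follows that $|\Om^\varepsilon|=\omega_d$, so that $\Om^\varepsilon\in\mathfrak E_d(\varepsilon)$. Monotonicity and \eqref{e4} give $G(\Om_n)\le t_n^{2d}G(\Om^\varepsilon)$. Hence the supremum is finite and is attained by $\Om^\varepsilon$.
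\end{proof}

Theorem \ref{the2} contains \cite[Theorem 3]{BM}. Indeed, the three factors in the right-hand side of \eqref{e3} are at least $16$, $d$ and $\delta^{-1}$ respectively, so \eqref{e9} implies \eqref{e3}.

\section{Logarithmic capacity}\label{sec3}

For $d=2$ let $\cp$ stand for logarithmic capacity. It is invariant under rigid motions, increasing under inclusion and homogeneous of degree $1$, and $\cp(\overline{E(a)})=(a_1+a_2)/2$, see \cite{L}. The role of $G$ is taken by
\begin{equation*}
H(\Om)=\frac{T(\Om)^{1/2}\cp(\overline\Om)}{|\Om|^{3/2}}.
\end{equation*}
Ziener \cite{Z} has shown that $H$ has a maximiser among all bounded planar convex sets. For the class $\mathfrak E_2(\varepsilon)$, the following is \cite[Theorem 5]{BM} with the constant $2^{11/3}$ lowered to $8$.

\begin{theorem}\label{the3}
If $0<\varepsilon<2^{1/3}-1$, then $H$ attains its supremum over $\mathfrak E_2(\varepsilon)$. Every maximiser $\Om^\varepsilon$ satisfies
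\begin{equation*}
\frac{\diam(\Om^\varepsilon)}{r(\Om^\varepsilon)}\le\frac{8}{2^{1/3}-1-\varepsilon}.
\end{equation*}
\end{theorem}

\begin{proof}
Put $\beta=2^{1/3}-1-\varepsilon$, and note that $1+\varepsilon<4/3$. The formula for $T(E(a))$ in \eqref{e5} gives
\begin{equation*}
H(E(a))=\frac{1+\eta}{4\pi(1+\eta^2)^{1/2}}\le2^{-1/2}(1+\eta)H(B_1).
\end{equation*}
If $\Om\subset E(a)$, $|E(a)|\le(1+\varepsilon)|\Om|$ and $H(\Om)\ge H(B_1)$, then $H(B_1)\le(1+\varepsilon)^{3/2}H(E(a))$. Hence
\begin{equation*}
1+\eta\ge\frac{2^{1/2}}{(1+\varepsilon)^{3/2}}=\Big(1+\frac{\beta}{1+\varepsilon}\Big)^{3/2}\ge1+\frac{3\beta}{2(1+\varepsilon)}\ge1+\beta.
\end{equation*}
So \eqref{e10} holds with $\delta$ replaced by $4\beta$. Steps (ii) and (iii) in the proof of Theorem \ref{the2} now apply, the last inequality there becoming $H(\Om_n)\le t_n^3H(\Om^\varepsilon)$. The bound $8/\beta$ follows from \eqref{e11} with $d=2$.
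\end{proof}

\begin{thebibliography}{99}

\bibitem{B} M. van den Berg, On some isoperimetric inequalities for the Newtonian capacity, arXiv:2309.08364.

\bibitem{BBu} M. van den Berg, G. Buttazzo, On capacity and torsional rigidity, Bull. Lond. Math. Soc. \textbf{53} (2021), 347--359.

\bibitem{BG} M. van den Berg, N. Gavitone, On functionals involving the $p$-capacity and the $q$-torsional rigidity, arXiv:2412.06563.

\bibitem{BM} M. van den Berg, A. Malchiodi, On some variational problems involving capacity, torsional rigidity, perimeter and measure, arXiv:2109.04915, version dated 24 January 2022.

\bibitem{CFG} G. Crasta, I. Fragal\`a, F. Gazzola, On a long-standing conjecture by P\'olya--Szeg\"o and related topics, Z. Angew. Math. Phys. \textbf{56} (2005), 763--782.

\bibitem{L} N. S. Landkof, Foundations of Modern Potential Theory, Springer-Verlag, New York--Heidelberg, 1972.

\bibitem{PSZ} G. P\'olya, G. Szeg\H{o}, Isoperimetric Inequalities in Mathematical Physics, Ann. of Math. Stud. 27, Princeton University Press, Princeton, 1951.

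\bibitem{S} R. Schneider, Convex Bodies: The Brunn--Minkowski Theory, second edition, Cambridge University Press, Cambridge, 2014.

\bibitem{Z} D. Ziener, Logarithmic capacity and torsion in planar shape optimization, arXiv:2609.06205.

\end{thebibliography}
\end{document}
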